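\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Active Learning of the Globally Optimal Experimental Control\\ in a Nearly Linear Number of Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We present an active learning scheme that provably finds the global optimum of an experiment with $n$ successive control parameters, using only the final performance. It applies to unknown linear dynamics of a fixed dimension $d+1$ with bounded total dissipation, and in particular to few-level quantum systems. It assumes neither observability, controllability nor the absence of traps. Up to logarithmic factors, $n$ runs read with resolution $\epsilon n^{-d/2-1}$ suffice to come within $\epsilon$ of the optimum. This number of runs is optimal up to logarithms, and a resolution polynomially coarser than $\epsilon n^{-d/2}$ makes the cost superpolynomial. With single-shot data, the optimal exponent of $n$ lies between $d$ and $d+3$ for active learning, and is exactly $2d+1$ when the runs are chosen in advance. For large $d$, active learning therefore halves the exponent. The proofs rest on a sharp inequality between the maximum and the root mean square of a control landscape.
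\end{abstract}

\maketitle

\section{Introduction}

Closed-loop optimization lets an apparatus search for its own best settings \cite{Judson,Wigley}. Wu \textit{et al.} \cite{Wu} proposed a general active learning scheme for this task. A neural network is fitted to the data, screens a large pool of candidate controls, and selects a few of them for measurement. The loop ends when prediction and measurement agree on the best candidates. It optimized an evaporative cooling ramp in about $360$ runs. However, that work does not establish that the result is the global optimum, or how the number of runs grows with the number of parameters. The same questions arise for many other learning methods used in quantum control \cite{Sauvage,Sivak,Muller,Dalgaard,Calzavara}.

Some assumption is needed to answer them, because an arbitrary landscape can hide its maximum anywhere. We consider the following class. A \emph{protocol} $\alpha=(\alpha_1,\dots,\alpha_n)\in U^n$ lists the control values in $n$ successive stages. A hidden state in $\mathbb{R}^{r}$, with $r=d+1$, determines the performance $\F\in[0,1]$ through
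\begin{equation}
v_i=A_i(\alpha_i)v_{i-1},\qquad \F(\alpha)=w\cdot v_n .
\label{model}
\end{equation}
The vectors $v_0,w$ and the matrices $A_i(a)$ are unknown, and different stages may be unrelated. We know only bounds $d,R,\Gamma$, and assume the following.
\begin{itemize}
\item[(A1)] $|v_0|\le R$ and $|w|\le R$.
\item[(A2)] The singular values of $A_i(a)$ lie in $[e^{-\gamma_i},e^{\gamma_i}]$ for all $a\in U$, where $\sum_i\gamma_i\le\Gamma$.
\item[(A3)] There are known \emph{probe values} $a_1,\dots,a_q\in U$ and known weights $\ell_j(a)$ such that $A_i(a)=\sum_j\ell_j(a)A_i(a_j)$ and $\sum_j|\ell_j(a)|\le q$.
\end{itemize}
Condition (A2) bounds the total dissipation, and holds with $\Gamma=0$ for every closed quantum system. Condition (A3) is automatic when $U$ has $q$ elements. Continuous amplitudes are treated in Sec.~\ref{quantum}.

Known guarantees do not settle this problem. Methods that rely on smoothness $\nu$ alone need of order $\epsilon^{-n/\nu}$ runs \cite{Bull}. Global polynomial optimization needs a known Hamiltonian \cite{Bondar}. Equation (\ref{model}) defines a weighted automaton, or tensor train, which can be learned from exact values and counterexamples \cite{Angluin,Beimel}. With noise, the bounds for tensor cross interpolation depend on the conditioning of the chosen submatrices \cite{Qin,Shin}. Regret bounds for quantum processes with hidden memory depend on an observability parameter \cite{Lumbreras}. The closest work is that of Golowich, Liu and Shetty \cite{GLS}, which builds on Ref.~\cite{LM}. They learn general low-rank sequence models from polynomially many approximate queries. Their guarantee concerns typical sequences, whereas an optimal protocol can be exponentially atypical.

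In this work we show that bounded dissipation bridges the gap between typical and optimal protocols. A signal that is large for one protocol can be smaller for random protocols only by a factor of order $n^{d/2}$. From this we construct a scheme that predicts $\F$ uniformly on $U^n$ after a nearly linear number of runs. We know of no earlier guarantee of this kind. We take the idea of predicting by a linear program, and of enlarging the data when it is infeasible, from Ref.~\cite{GLS}. The bisection step is adapted from Rivest and Schapire \cite{RS}. Our norm inequality is in the spirit of the weight lemma for regular branching programs \cite{BRRY}. The lower bounds adapt the hidden-direction arguments used for polynomial and ridge bandits \cite{Huang,Rajaraman}.

Below, $C$ and $c$ are positive constants that depend only on $d,R,\Gamma$. We take $n\ge2$ and $0<\epsilon\le1/4$, and set $L=\ln(n/\epsilon)$. The notation $\tO$ hides a factor $C(qL)^C$.

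\section{General Scheme}

Suppose that each run returns a reading $\tilde\F(\alpha)$ within $\delta$ of $\F(\alpha)$. The errors may be systematic or even adversarial. We require the resolution
\begin{equation}
\delta=\frac{c_0\,\epsilon}{q^{2d+2}L\,n^{d/2+1}},
\label{delta}
\end{equation}
where $c_0=c_0(d,R,\Gamma)$ is a small constant.

Cutting a protocol after stage $i$ gives a \emph{head} $p$ of length $i$ and a \emph{tail} $s$. We write $ps$ for their concatenation. At each cut the scheme keeps a short list $S_i$ of reference tails, and it describes other tails as bounded linear combinations of these. It uses two integers $m,J=\tO(1)$, which are fixed below. The candidate pool $\mathcal{C}\subseteq U^n$ is arbitrary. It can be a list proposed by a neural network, or all of $U^n$. The steps are as follows.

0. Draw $m$ protocols whose entries are independent and uniform on the probe values. Let $P_i$ be the set of their heads of length $i$, and let $T_i=\{pa_j:p\in P_{i-1},\,1\le j\le q\}$. Thus $P_i\subseteq T_i$. The \emph{signature} of a tail at cut $i$ is
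\[
\phi_i(s)=(\F(ts))_{t\in T_i}.
\]
Its measured version $\tilde\phi_i(s)$ costs at most $mq$ runs. Start with $S_1,\dots,S_{n-1}$ empty. Let $S_n$ consist of the tail of length zero, and measure its signature.

1. From the stored signatures form the matrices
\[
Y_i=\big(\tilde\F(ps)\big)_{p\in P_i,\,s\in S_i},\qquad
X_i(a)=\Big(\sum_j\ell_j(a)\tilde\F(pa_js)\Big)_{p\in P_{i-1},\,s\in S_i}.
\]

2. A \emph{chain} for a candidate $\alpha$ is a sequence of vectors $z_i\in[-1,1]^{S_i}$ with $z_n=1$ and
\begin{equation}
\|X_i(\alpha_i)z_i-Y_{i-1}z_{i-1}\|_\infty\le 12qJ\delta,\qquad i=2,\dots,n .
\label{chain}
\end{equation}
Empty sums are zero. The chain \emph{predicts} the number $X_1(\alpha_1)z_1$. Finding a chain is a linear program and costs no runs. If every candidate has a chain, stop and output a candidate whose prediction is within $\epsilon/2$ of the supremum of all predictions.

3. Otherwise pick a candidate $\alpha$ without a chain. To \emph{test} it at cut $i$, measure the signature of its tail $\alpha_{>i}$ and look for $z_i\in[-1,1]^{S_i}$ with
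\begin{equation}
\Big\|\tilde\phi_i(\alpha_{>i})-\sum_{s\in S_i}z_{i,s}\tilde\phi_i(s)\Big\|_\infty\le3J\delta .
\label{test}
\end{equation}
We call such a vector \emph{verified}, and count $z_n=1$ as verified. The test fails if no such vector exists. Test cut $1$ first. If it passes, we hold verified vectors at cuts $1$ and $n$ that cannot be joined by intermediate vectors obeying (\ref{chain}). Test the middle cut. If it also passes, at least one of the two halves cannot be joined, and we continue in that half. Stop at the first failed test.

4. Add the failed tail to its list $S_i$, store its signature, and return to step 1.

As in Ref.~\cite{Wu}, one pass through steps 1--4 is called an epoch. The difference lies in what is measured. We spend runs on the candidates that the data cannot yet explain, and this makes the stopping rule reliable.

\begin{theorem}\label{main}
Assume (A1)--(A3) and the resolution (\ref{delta}). For every pool $\mathcal{C}\subseteq U^n$, the scheme stops after $\tO(n)$ runs. With probability at least $1-\epsilon$ over step 0, every chain of every protocol $\alpha$ predicts $\F(\alpha)$ within $\epsilon/4$. On this event the output has performance at least $\sup_{\mathcal{C}}\F-\epsilon$.
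\end{theorem}

\subsection{Random Protocols}

The proof uses two lemmas, both proved in the Appendix. In them, $v_i(p)$ is the state after the head $p$, and $\E$ averages over uniformly random probe values.

\begin{lemma}\label{nik}
For every $i\le n$ and $u\in\mathbb{R}^{r}$,
\begin{equation}
\sup_{p\in U^i}|u\cdot v_i(p)|^2\le Cq^{3d}n^{d}\;\E\,(u\cdot v_i)^2 .
\label{nikeq}
\end{equation}
\end{lemma}

The exponent of $n$ cannot be lowered, as Eq.~(\ref{product}) below shows. The second lemma replaces the average by a few samples.

\begin{lemma}\label{norming}
Let $0<\delta\le1$. There are $m\le C[q\ln(2/\delta)]^CL$ and $B=Cq^{3d/2}n^{d/2}\ge1$ with the following property. With probability at least $1-\epsilon$, simultaneously for all $i\le n$ and $u\in\mathbb{R}^r$,
\begin{equation}
\sup_{p\in U^i}|u\cdot v_i(p)|\le B\Big(\max_{p\in P_i}|u\cdot v_i(p)|+\delta|u|\Big).
\label{normeq}
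\end{equation}
\end{lemma}

We use this $m$ in step 0. By (A1) and (A2), every signature has squared Euclidean norm at most $\Phi=mqe^{2\Gamma}R^4$. We define $J$ as the least positive integer with
\begin{equation}
2^J>(1+J\Phi/\delta^2)^r .
\label{Jdef}
\end{equation}
Then $J\le C\ln(2mq/\delta)\le CqL[1+\ln(1/c_0)]$.

\subsection{Proof of Theorem \ref{main}}

\textit{The lists stay short.} We claim that $|S_i|<J$ at all times for $i<n$. All true signatures at cut $i$ lie in one subspace of dimension at most $r$, because $\F(ts)$ is a linear functional of $v_i(t)$. On this subspace put
\[
V=\delta^2I+\sum_{s\in S_i}\phi_i(s)\phi_i(s)^T .
\]
Suppose that $|S_i|<J$ and that a tested tail has a true signature $\phi$ with $\phi^TV^{-1}\phi\le1$. Set $y=V^{-1}\phi$ and $z_s=\phi_i(s)\cdot y$. Then
\[
\phi=\sum_sz_s\phi_i(s)+\delta^2y,\qquad |z|^2+\delta^2|y|^2=y^TVy\le1 .
\]
Hence $|z_s|\le1$ and the true residual is at most $\delta$. Measurement errors add at most $(1+J)\delta$, so the test (\ref{test}) passes.

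It follows that every added tail has $\phi^TV^{-1}\phi>1$, and so more than doubles $\det V$. After $j$ additions we therefore have $2^j\le(1+j\Phi/\delta^2)^r$. By (\ref{Jdef}), $j$ never reaches $J$.

\textit{Every epoch adds a tail.} For a verified vector, the residual in (\ref{test}) computed with true signatures is at most $5J\delta$. Let $z_{i-1}$ and $z_i$ be verified for the same $\alpha$, and put $f=(\F(p\,\alpha_{\ge i}))_{p\in P_{i-1}}$. Since $P_{i-1}\subseteq T_{i-1}$, we have $\|Y_{i-1}z_{i-1}-f\|_\infty\le6J\delta$. By (A3), $\F(pas)=\sum_j\ell_j(a)\F(pa_js)$, and so $\|X_i(\alpha_i)z_i-f\|_\infty\le6qJ\delta$.

Verified vectors at adjacent cuts thus always obey (\ref{chain}). The bisection cannot reach adjacent cuts, so it meets a failure within $2+\log_2n$ tests. There are fewer than $nJ$ additions in total. The number of runs is therefore at most
\[
mq\,[1+nJ(2+\log_2n)]=\tO(n).
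\]

\textit{Every chain is accurate.} Assume (\ref{normeq}). Take any $\alpha$ and any chain for it. For $i\ge2$ and a head $p$ of length $i-1$, define
\[
G_i(p)=\sum_{s\in S_i}z_{i,s}\F(p\alpha_is)-\sum_{s\in S_{i-1}}z_{i-1,s}\F(ps).
\]
This has the form $u\cdot v_{i-1}(p)$ with $|u|\le2Je^\Gamma R$. For $p\in P_{i-1}$, Eq.~(\ref{chain}) and the measurement errors give $|G_i(p)|\le14qJ\delta$. By (\ref{normeq}), every head then satisfies $|G_i(p)|\le BJ\delta(14q+2e^\Gamma R)$. Along $\alpha$ the sum telescopes:
\[
\sum_{i=2}^nG_i(\alpha_{<i})=\F(\alpha)-\sum_{s\in S_1}z_{1,s}\F(\alpha_1s).
\]
The last sum is within $qJ\delta$ of the prediction. The prediction error is consequently at most
\begin{equation}
\mathcal{E}=nBJ\delta(14q+2e^\Gamma R)\le Cc_0[1+\ln(1/c_0)]\,\epsilon .
\end{equation}
For small $c_0$ this is at most $\epsilon/4$. The output falls short of $\sup_{\mathcal C}\F$ by at most $2\mathcal{E}+\epsilon/2\le\epsilon$. \qed

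The functions $G_i$ involve only the true system, so Lemma \ref{nik} is applied in dimension $d+1$. Comparing the system with a separately fitted model would nearly double that dimension. Theorem \ref{shots} will show that this doubling is unavoidable without active learning.

\subsection{Computational Cost}

Chains stay valid when the lists grow, since we can pad them with zeros. A pool of $M$ candidates therefore needs $M+\tO(n)$ linear programs of size $\tO(n)$.

When $U$ has $q$ elements, the global optimum can also be found without enumerating $U^n$. Let $W_n$ consist of the tail of length zero. For $i=n,\dots,1$, form all tails $as$ with $a\in U$ and $s\in W_i$. Use steps 1--4 to predict their vectors $(\F(pas))_{p\in P_{i-1}}$, keeping the same lists throughout. Let $W_{i-1}$ be a maximal subset of these tails whose predicted vectors are more than $4\mathcal{E}$ apart in the maximum norm.

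Assume (\ref{normeq}). The true vectors of the retained tails are bounded, more than $2\mathcal{E}$ apart, and contained in a subspace of dimension at most $r$. Hence $|W_{i-1}|\le(C/\mathcal{E})^r$. Each discarded tail is within $6\mathcal{E}$ of a retained one on $P_{i-1}$, and so within $7B\mathcal{E}$ of it on every head. Replace the tails of an optimal protocol by retained ones, cut by cut. This shows that the best predicted member of $W_0$ is within $9nB\mathcal{E}$ of the optimum.

We now run the scheme with $\epsilon/(3nB)$ in place of $\epsilon$. It finds an $\epsilon$-optimal protocol in time polynomial in $n$, $q$ and $1/\epsilon$ for fixed $d$. It still uses $\tO(n)$ runs, but needs the finer resolution $1/\delta=\tO(n^{d+2}/\epsilon)$.

\section{Example: Quantum Control}\label{quantum}

Consider a $D$-level system with performance $\F=\tr(M\rho_n)$, where $0\le M\le I$. This includes the fidelity of state preparation. Take an orthonormal Hermitian basis $O_0=I/\sqrt D,O_1,\dots,O_d$, with $d=D^2-1$. The coordinates $v^k=\sqrt D\tr(O_k\rho)$ and $w^k=\tr(O_kM)/\sqrt D$ give (\ref{model}) with $R=\sqrt D$. The Hamiltonian part of a master equation is antisymmetric in these coordinates. Thus (A2) holds with $\Gamma$ equal to the time integral of the largest operator norm of the dissipator, whatever the Hamiltonian.

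Continuous amplitudes are covered as well. Let $a\in[-1,1]$ enter only the Hamiltonian, and linearly. Let $\Omega$ bound the norm of the corresponding term of the generator, integrated over one stage. Then $A_i(a)$ is entire, with norm at most $e^{\Gamma+\Omega|a|}$ for complex $a$. Its interpolant at $q$ Chebyshev points satisfies (A3) and has error at most $Ce^{2\Omega}2^{-q}$ \cite{Trefethen}. For $q=\lceil C(\Omega+L)\rceil$, the interpolants obey (A2) with $\Gamma+1$ and change $\F$ by at most $\delta/2$. We count this change as measurement error. The proof of Theorem \ref{main} did not use $\F\in[0,1]$, so it applies with readings of resolution $\delta/2$.

We now ask how far these guarantees can be improved. Call a system \emph{conservative} if the first coordinate of $v_0$ is $1$ and every $A_i(a)$ has first row $(1,0,\dots,0)$. Quantum systems are conservative because they preserve the trace. For the rest of this section let $U=\{\pm1\}$, $d\ge1$, $R\ge1$ and $\Gamma>0$. Let $n\ge C$ and $\epsilon\le c$. A method \emph{succeeds} if its output $\hat\alpha$ satisfies $\E[\max\F-\F(\hat\alpha)]\le\epsilon$ for every conservative system in our class. Theorem \ref{main} with $\epsilon/2$ provides such a method. When $d=D^2-1$, the next two theorems remain true if the class is restricted to $D$-level systems evolving by quantum channels.

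All the hard instances come from one construction. Put $\gamma=\min(\Gamma,1)/4$ and $\theta=1-\gamma/n$, and fix a small constant $0<h\le\gamma/2$. Given vectors $f_i(a)\in\mathbb{R}^d$ and $d\times d$ matrices $K_i(a)$ of norm at most $1$, let
\[
A_i(a)=\theta I+\frac{\gamma}{n}\left[\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\frac h\gamma\begin{pmatrix}0&0\\ \theta^if_i(a)&\theta K_i(a)\end{pmatrix}\right],\qquad v_0=(1,0).
\]
Since $\|A_i-I\|\le2\gamma/n$, condition (A2) holds with $\gamma_i=4\gamma/n$. In the quantum case, the first matrix in brackets is the completely depolarizing channel, whose Choi matrix is positive definite. For small $h$ the whole bracket is therefore a channel, and so is $A_i(a)$. Writing $v_i=(1,\theta^iy)$, we find that stage $i$ acts as
\begin{equation}
y\mapsto y+\frac hn\,[K_i(\alpha_i)y+f_i(\alpha_i)] .
\label{ydyn}
\end{equation}
Any readout $\F=1/2+\zeta y_k$ with $0<\zeta\le c$ is allowed.

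Take $2d$ consecutive blocks $I_1,\dots,I_{2d}$ of $b=\lfloor n/2d\rfloor$ stages each, and set $\kappa=hb/n\ge c$. Draw hidden signs $\sigma_i=\pm1$ independently and uniformly, and define the overlaps
\[
\xi_j(\alpha)=\frac1b\sum_{i\in I_j}\sigma_i\alpha_i .
\]
For fixed $\alpha$ they are independent, with $\E\xi_j^2=1/b$ and $\Pr(|\xi_j|>t)\le2e^{-bt^2/2}$.

For $j\le d$, let each stage $i\in I_j$ add $(h/n)\sigma_i\alpha_iy_{j-1}$ to $y_j$, with the convention $y_0=1$. This has the form (\ref{ydyn}). After these blocks, $y_j=\kappa^j\xi_1\cdots\xi_j$. If the remaining stages leave $y$ unchanged and we read $y_d$ with $\zeta=4\epsilon/\kappa^d$, then
\begin{equation}
\F_\sigma=\tfrac12+4\epsilon\,\Xi,\qquad \Xi=\xi_1\cdots\xi_d .
\label{product}
\end{equation}
The signal $\Xi$ has maximum $1$ and mean square $b^{-d}$, which proves the sharpness of Lemma \ref{nik}. Success on this family requires $\E\,\Xi(\hat\alpha)\ge3/4$. An output independent of $\sigma$ has only $\E|\Xi(\hat\alpha)|\le b^{-1/2}\le1/4$.

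\subsection{Repeatable Data}

\begin{theorem}\label{lower}
Suppose a method succeeds with $N$ runs whenever all readings are within $\delta\le1$ of the truth. Then
\[
N\ge\frac{cn}{\ln(2/\delta)}\qquad\text{and}\qquad N\ge c\exp\!\big[c\,n\,(\delta/\epsilon)^{2/d}\big].
\]
\end{theorem}

\begin{proof}
We use the family (\ref{product}). The estimates below hold for each value of the method's random seed, and we then average over the seed.

First let the apparatus round $\F$ down to a multiple of $\delta$. There are then at most $(2/\delta)^N$ possible outputs. Each has $\Xi>1/2$ with probability at most $2e^{-b/8}$. Hence $3/4\le1/2+2(2/\delta)^Ne^{-b/8}$, which gives the first bound.

Next let the apparatus report $1/2$ whenever $|\F-1/2|\le\delta$. Consider the $N$ protocols that the method chooses when all readings equal $1/2$. They do not depend on $\sigma$. Such a protocol gives another reading only if some $|\xi_j|$ exceeds $t=(\delta/4\epsilon)^{1/d}$. Hence $3/4\le1/4+2dNe^{-bt^2/2}$, which gives the second bound.
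\end{proof}

The number of runs in Theorem \ref{main} is thus optimal up to logarithms. For polynomially many runs, its resolution cannot be relaxed by more than a factor $\tO(n)$. The example also shows why agreement between a surrogate and the experiment need not indicate optimality. The constant surrogate $1/2$ matches random runs to about $\epsilon n^{-d/2}$, and yet it misses a peak of height $4\epsilon$.

\subsection{Single-Shot Data}

Now let each run return one independent bit with mean $\F(\alpha)$. Let $N_{\rm act}$ be the least number of shots with which some method succeeds. Let $N_{\rm pas}$ be the same quantity when all protocols must be chosen, possibly at random, before any data are seen.

\begin{theorem}\label{shots}
The numbers of shots satisfy
\[
\frac{c\,n^{d}}{\epsilon^2}\le N_{\rm act}\le\tO\Big(\frac{n^{d+3}}{\epsilon^2}\Big),\qquad
\frac{c\,n^{2d+1}}{\epsilon^2}\le N_{\rm pas}\le\tO\Big(\frac{n^{2d+1}}{\epsilon^2}\Big).
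\]
\end{theorem}

Since $d+3<2d+1$ for $d\ge3$, active learning has a strictly smaller exponent in every Hilbert space dimension, starting with a qubit.

\begin{proof}
\textit{Active upper bound.} Apply Theorem \ref{main} with $\epsilon/3$, and average $CL/\delta^2$ fresh shots for each reading. By Hoeffding's inequality, all $\tO(n)$ readings are within $\delta$ with probability at least $1-\epsilon/3$. The total is $\tO(n/\delta^2)=\tO(n^{d+3}/\epsilon^2)$.

\textit{Active lower bound.} For means $x,x'\in[1/4,3/4]$, the relative entropy between two bits is at most $6(x-x')^2$. Let $\mathbb{P}_\sigma$ be the law of the record under (\ref{product}), and $\mathbb{P}_0$ its law when $\F\equiv1/2$. Under $\mathbb{P}_0$ the protocols do not depend on $\sigma$. The chain rule therefore gives
\[
\E_\sigma\,{\rm KL}(\mathbb{P}_0\|\mathbb{P}_\sigma)\le96N\epsilon^2b^{-d}.
\]
By Pinsker's and Jensen's inequalities, $3/4\le1/4+(48N\epsilon^2b^{-d})^{1/2}$. Thus $N\ge b^d/(192\epsilon^2)$.

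\textit{Passive upper bound.} Let $\F$ and $\F'$ come from conservative systems. The matrices $A_i\oplus A_i'$ preserve the subspace on which the two first coordinates agree. This subspace has dimension $2d+1$, and the restricted matrices obey (A2) with $2\Gamma$. Lemma \ref{nik} gives
\begin{equation}
\|\F-\F'\|_\infty^2\le Cn^{2d}\|\F-\F'\|_2^2 ,
\label{diff}
\end{equation}
where $\|\cdot\|_2$ is the root mean square over $U^n$.

A landscape depends on at most $Cn$ bounded parameters. Changing each by at most $t$, within the class, changes it uniformly by at most $Cnt$. The class thus contains a $\rho$-net $\mathcal{H}$ in the maximum norm with $\ln|\mathcal{H}|\le Cn\ln(n/\rho)$.

Measure $N$ uniformly random protocols, and let $\hat\F$ be the least-squares fit in $\mathcal{H}$. For responses and fitting functions in $[0,1]$, the standard bound for a finite class \cite{Barron} is
\[
\E\|\hat\F-\F\|_2^2\le C\Big(\min_{H\in\mathcal H}\|H-\F\|_2^2+\frac{1+\ln|\mathcal{H}|}{N}\Big).
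\]
Take $\rho=c\epsilon n^{-d}$ and $N=\lceil Cn^{2d+1}L/\epsilon^2\rceil$. Then (\ref{diff}) gives $\E\|\hat\F-\F\|_\infty\le\epsilon/2$, so maximizing $\hat\F$ succeeds.

\textit{Passive lower bound.} We continue the construction after block $I_d$. Each stage $i\in I_{d+1}$ multiplies $y_d$ by $1+h\sigma_i\alpha_i/n$. Call the product of these factors $\mu(\alpha)$. For $j=1,\dots,d-1$, each stage $i\in I_{d+1+j}$ then adds $(h/n)\sigma_i\alpha_iy_{d-j+1}$ to $y_{d-j}$. Reading $y_1$ with $\zeta=8\epsilon/\kappa^{2d}$ gives
\[
\F_\sigma=\frac12+\zeta\Big[Q(\xi)+\kappa^{2d-1}\mu\prod_{j\ne d+1}\xi_j\Big]\in\Big[\frac14,\frac34\Big].
\]
Here $Q$ is a polynomial with nonnegative coefficients that does not involve block $I_{d+1}$. Both terms in brackets are largest at $\alpha=\sigma$.

Suppose that $\hat\alpha$ differs from $\sigma$ at $k$ stages of $I_{d+1}$. Then $0<\mu(\hat\alpha)\le\mu(\sigma)e^{-2hk/n}$, and so $\mu(\sigma)-\mu(\hat\alpha)\ge hk/n$. The output falls short by at least $\zeta\kappa^{2d-1}hk/n=8\epsilon k/b$.

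Flipping one sign $\sigma_i$ with $i\in I_{d+1}$ changes $\F_\sigma(\alpha)$ by at most $C(\epsilon/n)\prod_{j\ne d+1}|\xi_j|$. Passive protocols are independent of $\sigma$. The relative entropy between the two records, averaged over $\sigma$, is therefore at most $CN\epsilon^2n^{-2}b^{-(2d-1)}$. If $N\le cn^{2d+1}/\epsilon^2$, this is at most $1/2$, and the averaged total variation distance is at most $1/2$. Each of these signs is then guessed wrongly with probability at least $1/4$. Hence $\E k\ge b/4$, and the expected shortfall is at least $2\epsilon$.
\end{proof}

Condition (A2) cannot be dropped. Start a qubit in $|1\rangle$, reset it to $|0\rangle$ whenever $\alpha_i\ne\sigma_i$, and measure the final population of $|1\rangle$. The landscape vanishes except at $\alpha=\sigma$. Finding its maximum takes of order $2^n$ runs, even with exact readings.

\section{Example: Evaporative Cooling}

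An idealized version of the problem in Ref.~\cite{Wu} also belongs to our class. Consider the usual rate model for a classical gas in a harmonic trap \cite{Ketterle}, with atom number $\mathcal{N}$ and temperature $T$:
\[
\dot{\mathcal{N}}=-[\nu\,a_{\mathcal N}(\eta)+\nu_{\rm bg}]\,\mathcal{N},\qquad \dot T=-\nu\,a_T(\eta)\,T .
\]
Here $\eta$ is the trap depth in units of $k_BT$, $\nu\propto\mathcal{N}/T$ is the elastic collision rate, and $\nu_{\rm bg}$ is the background loss rate. The goal is to maximize the phase space density $\varrho\propto\mathcal{N}/T^3$.

Introduce the collision time $d\tau=\nu\,dt$ and the variable $Z=\nu_{\rm bg}\varrho/\nu\propto T^{-2}$. The equations become linear:
\[
\frac{d\varrho}{d\tau}=[3a_T(\eta)-a_{\mathcal N}(\eta)]\,\varrho-Z,\qquad \frac{dZ}{d\tau}=2a_T(\eta)\,Z .
\]
Divide a fixed span of collision time into $n$ stages, and choose one of $q$ values of $\eta$ in each. Assume that the cloud survives every such protocol. With $\F$ the suitably normalized final value of $\varrho$, this is (\ref{model}) with $d=1$. Theorem \ref{main} finds an $\epsilon$-optimal ramp in $\tO(n)$ runs with $1/\delta=\tO(n^{3/2}/\epsilon)$. The bounded functions $a_{\mathcal N}$ and $a_T$ may be unknown and may change from stage to stage.

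This example requires the ramp to be programmed in terms of $\eta$ and $\tau$. It neglects quantum degeneracy and three-body loss, so it does not describe the rubidium experiment of Ref.~\cite{Wu} in full.

\section{Summary}

We have given an active learning scheme whose stopping rule guarantees a nearly optimal control, globally and with high probability. Its number of runs is optimal up to logarithms. We have also determined the passive shot complexity up to logarithms, and shown that active learning lowers its exponent from $2d+1$ to $d+O(1)$. The exact active exponent, between $d$ and $d+3$, remains open. Our constants and logarithmic factors grow quickly with $d$ and $\Gamma$. The results therefore concern the scaling with $n$ for small systems, and we have not tested the scheme numerically or experimentally.

\appendix
\section{Proofs of the Lemmas}

For $0<\delta\le1$ define the positive definite matrices
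\[
\Sigma_0=v_0v_0^T+\delta^2I,\qquad \Sigma_i=\frac1q\sum_jA_i(a_j)\Sigma_{i-1}A_i(a_j)^T ,
\]
and put $\chi_i=v_i^T\Sigma_i^{-1}v_i$. The Cauchy--Schwarz inequality and (A2) give
\begin{equation}
(u\cdot v_i)^2\le\chi_i\,u^T\Sigma_iu\le\chi_i\big[\E(u\cdot v_i)^2+e^{2\Gamma}\delta^2|u|^2\big].
\label{cs}
\end{equation}
We first prove
\begin{equation}
\sup_{p\in U^i}\chi_i\le Cq^{3d}n^d,\qquad \E\chi_i^2\le K_4:=C[q\ln(2/\delta)]^C .
\label{lev}
\end{equation}

Multiplying all matrices of stage $i$ by $e^{\gamma_i}$ leaves every $\chi_i$ unchanged. While proving (\ref{lev}) we may thus assume that their singular values lie in $[1,g_i]$, where $\prod_ig_i\le g:=e^{2\Gamma}$.

Let $\lambda_1(i)\le\dots\le\lambda_r(i)$ be the eigenvalues of $\Sigma_i$, with orthonormal eigenvectors $e_l(i)$. Let $\Pi_k(i)$ project onto the first $k$ of them, and set
\[
\Lambda_k(i)=\sum_{l\le k}\lambda_l(i),\qquad x_k(i)=|\Pi_k(i)v_i| .
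\]
Since $\Lambda_k\le r\lambda_k$ and $\Sigma_0\succeq v_0v_0^T$, we have
\begin{equation}
\chi_i\le r\sum_k\frac{x_k(i)^2}{\Lambda_k(i)},\qquad x_k(0)^2\le\Lambda_k(0).
\label{reduce}
\end{equation}

\subsection{One stage}

We show that moving amplitude from directions of large variance into directions of small variance must increase $\Lambda_k$. Fix $k$ and a stage $t$. Write $\Pi=\Pi_k(t)$, and let $\lambda_l,e_l$ refer to time $t-1$.

For a probe matrix $A=A_t(a_j)$, let $Q_A$ be the orthogonal projector onto the range of $A^T\Pi$. It has rank $k$, and the bounds on the singular values give
\[
Q_A\preceq A^T\Pi A\preceq g^2Q_A .
\]
The numbers $\pi_l=e_l^TQ_Ae_l$ lie in $[0,1]$ and sum to $k$. Therefore
\begin{equation}
\tr(Q_A\Sigma_{t-1})-\Lambda_k(t-1)=\sum_{l>k}\pi_l\lambda_l-\sum_{l\le k}(1-\pi_l)\lambda_l
\ge\sum_{l>k}\pi_l(\lambda_l-\lambda_k)\ge0 .
\label{kyfan}
\end{equation}
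Moreover, $\Lambda_k(t)=\tr(\Pi\Sigma_t)$ is at least the average of $\tr(Q_A\Sigma_{t-1})$ over the $q$ probes. It follows that $\Delta_t:=\Lambda_k(t)-\Lambda_k(t-1)\ge0$, and that the left side of (\ref{kyfan}) is at most $q\Delta_t$ for each probe.

Call an index $l$ \emph{high} if $\lambda_l\ge2\lambda_k$. For high $l$ we get $\pi_l\lambda_l\le2q\Delta_t$, while $|\Pi Ae_l|^2\le g^2\pi_l$. By (A3),
\begin{equation}
|\Pi A_t(a)e_l|\le gq\sqrt{2q\Delta_t/\lambda_l}\qquad\text{for all }a\in U\text{ and all high }l .
\label{leak}
\end{equation}

\subsection{The uniform bound}

By downward induction on $k$ we find numbers $1\le B_r\le\dots\le B_1$ such that $x_k(i)\le B_k\sqrt{\Lambda_k(i)}$ for all $i$ and all protocols. Since $|v_i|\le g|v_0|$ and $\Lambda_r$ is nondecreasing, we can take $B_r=g$.

Let $k<r$. Split $v_{t-1}$ into its components along the high eigenvectors and a remainder. A high index exceeds $k$, so the induction hypothesis gives $|e_l\cdot v_{t-1}|\le B_{k+1}\sqrt{r\lambda_l}$. The remainder has norm $x_{k'}(t-1)$ for some $k'\ge k$. If $k'>k$, this is at most $B_{k+1}\sqrt{2r\Lambda_k(t-1)}$, because all the eigenvalues involved are below $2\lambda_k$. Together with (\ref{leak}), this gives
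\[
x_k(t)\le g_t\max\Big\{x_k(t-1),\,B_{k+1}\sqrt{2r\Lambda_k(t-1)}\Big\}+Cq^{3/2}B_{k+1}\sqrt{\Delta_t}.
\]
We iterate from $t=1$ to $i$, using (\ref{reduce}) and the monotonicity of $\Lambda_k$:
\[
x_k(i)\le gB_{k+1}\Big[\sqrt{2r\Lambda_k(i)}+Cq^{3/2}\sum_{t\le i}\sqrt{\Delta_t}\Big].
\]
By Cauchy--Schwarz, $\sum_{t\le i}\sqrt{\Delta_t}\le\sqrt{n\Lambda_k(i)}$. We can thus take $B_k=Cq^{3/2}\sqrt n\,B_{k+1}$. There are $r-1=d$ induction steps, so (\ref{reduce}) yields the first bound in (\ref{lev}).

\subsection{The moment bound}

Now let the controls be random probes. The matrices $M_t=\Sigma_t^{-1/2}A_t(\alpha_t)\Sigma_{t-1}^{1/2}$ are independent. The matrix $H_t=M_tM_t^T$ has mean $I$, so its eigenvalues lie in $(0,q]$.

Put $\omega_t=\ln\det\Sigma_t-\ln\det\Sigma_{t-1}$. Since $|\det A_t|\ge1$, we have $\ln\det H_t\ge-\omega_t$. The inequality $x-1-\ln x\ge(x-1)^2/(2q)$ on $(0,q]$ then gives
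\[
\E\tr(H_t-I)^2\le2q\,\omega_t .
\]
In particular $\omega_t\ge0$. For any fixed unit vector $y$, the variable $y^TH_ty$ has mean $1$ and is at most $q$. Hence
\begin{equation}
\E|M_t^Ty|^4=\E(y^TH_ty)^2\le\min\{q,\,1+2q\omega_t\}.
\label{fourth}
\end{equation}
We also have $\sum_t\omega_t\le r\ln[g^2(R^2+1)/\delta^2]\le C\ln(2/\delta)$.

Group the stages $1,\dots,i$ into consecutive intervals, closing an interval as soon as its sum of $\omega_t$ reaches $1/q$. There are at most $Cq\ln(2/\delta)$ intervals, and they are deterministic. For an interval $(t',t]$, let $A$ and $M$ be the ordered products of its stage matrices and of its matrices $M_j$. Thus $A=\Sigma_t^{1/2}M\Sigma_{t'}^{-1/2}$.

Apply (\ref{fourth}) to one factor at a time, using the bound $q$ for the last stage. This gives $\E|M^Ty|^4\le e^2q$, and so $\E\|M\|^4\le r^2e^2q$. Since $|\Pi_k(t)Ae_l(t')|\le\|M\|\sqrt{\Lambda_k(t)/\lambda_l(t')}$, we also have
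\[
x_k(t)\le\Big(\prod_{t'<j\le t}g_j\Big)x_k(t')+\|M\|\sqrt{r\Lambda_k(t)}\sum_{l>k}\frac{x_l(t')}{\sqrt{\Lambda_l(t')}} .
\]
Here $M$ is independent of $v_{t'}$. Let $\beta_k$ be the largest $L^4$ norm of $x_k/\sqrt{\Lambda_k}$ at an endpoint of an interval. Iterating over the intervals and using Minkowski's inequality gives
\[
\beta_k\le g\Big[1+Cq^{5/4}\ln(2/\delta)\sum_{l>k}\beta_l\Big].
\]
Downward induction on $k$ and (\ref{reduce}) yield the second bound in (\ref{lev}).

\subsection{Completion of the proofs}

We return to the original scaling of the matrices. The first bound in (\ref{lev}) does not depend on $\delta$. Inserting it in (\ref{cs}) and letting $\delta\to0$ proves Lemma \ref{nik}.

For Lemma \ref{norming}, write $\varsigma^2=\E(u\cdot v_i)^2$. If $\varsigma\le e^\Gamma\delta|u|$, then (\ref{normeq}) follows directly from (\ref{nikeq}). Otherwise (\ref{cs}) and (\ref{lev}) give $\E(u\cdot v_i)^4\le4K_4\varsigma^4$. By the Paley--Zygmund inequality,
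\[
\Pr\big(|u\cdot v_i|>\varsigma/2\big)\ge\frac{(3/4)^2}{4K_4}>\frac1{8K_4}.
\]

We now use the net theorem \cite{BEHW}. For a family of sets of Vapnik--Chervonenkis dimension $d_{\rm VC}$, a sample of $O(x^{-1}[d_{\rm VC}\ln(2/x)+\ln(1/\beta)])$ independent points meets every set of probability greater than $x$, except with probability $\beta$. The sets $\{v:|u\cdot v|>t\}$ are unions of two half-spaces in $\mathbb{R}^r$, so $d_{\rm VC}\le C$.

Take $x=1/(8K_4)$ and $\beta=\epsilon/n$, and apply a union bound over $i=1,\dots,n$. The case $i=0$ is trivial. With $m$ as stated and probability at least $1-\epsilon$, we obtain $\max_{p\in P_i}|u\cdot v_i(p)|>\varsigma/2$ for all $i$ and all the remaining $u$. Equation (\ref{nikeq}) now gives (\ref{normeq}). \qed

\end{document}
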